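\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cox}{\hspace*{\fill}$\Box$}

\begin{document}

\title{{\bf The Fluctuation Theorem from a Single Block}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maes' fluctuation theorem for Gibbs states says that the generating
function of the currents has an infinite-volume limit and that this
limit has the Gallavotti-Cohen symmetry. We obtain both assertions from
one estimate, which compares the generating function with that of a
single block with free boundary conditions. For the block, the symmetry
is the reordering of a finite sum. The proof takes about a page and
quotes no other result. It applies to every Gibbs state, translation-invariant
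or not, along every van Hove sequence, and it comes with an error bound.
The version for probabilistic cellular automata follows.
\end{abstract}

\section{Context and main idea.}

\subsection{Scope.}

Gallavotti and Cohen \cite{GC} found a symmetry between positive and
negative fluctuations of the entropy production in the steady state of a
reversible chaotic dynamics. Versions for stochastic dynamics appeared
in \cite{K,LS}. Maes \cite{M} traced the symmetry to the Gibbsian
character of the law of the space-time histories. His main result,
Theorem 2.1 of \cite{M}, concerns a lattice interaction whose invariance
under an involution is broken by fields $E=(E^1,\ldots,E^m)$. It makes
two assertions about the generating function $p(\lambda,E)$ of the
associated currents: it exists as an infinite-volume limit, and
$p(\lambda,E)=p(2E-\lambda,E)$.

In \cite{M} these are treated separately. Existence is quoted from the
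general theory of Gibbs measures \cite{Geo,EFS}, where one constructs
the pressure and then identifies the limit as a difference of two
pressures. For the symmetry one computes the density of the locally
transformed Gibbs measure in terms of relative energies, and compares
these with the currents by estimating three boundary terms.

Later treatments use the topological pressure and its equilibrium
states. See \cite{MV}, simplified in \cite{JPR}, for regular potentials,
and \cite{CJPS1,CJPS3} for weak Gibbs measures, a class that contains
the Gibbs states considered here. In one dimension, \cite{CJPS2} works
with Ruelle-Lanford functions instead. These papers also establish large
deviation principles, which is more than the theorem asks for.

Here we prove the two assertions together, directly from the definition
of a Gibbs measure. We need no pressure, no entropy, no transformed
measure, no subadditivity lemma and no finite-range approximation. The
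involution acts inside one fixed block, where it produces no boundary
term.

\subsection{Disclaimers.}

\noindent
1. The theorem is due to Maes, and both of our tools are old. The finite
identity of Section \ref{idea} is a multi-field form of the spin-flip
computation in Section 3 of \cite{BGG}; see also \cite{Gas}. Cutting a
large volume into nearly independent blocks is the classical method for
thermodynamic limits \cite{Ru,Lan}. For its use with decoupled random
fields see \cite{Pf,CP,CJPS2}, which are the closest in technique. Our
contribution is the shortcut of using the symmetry in the block only,
so that the argument for existence proves the whole theorem.

\noindent
2. As in \cite{M}, the spins take finitely many values and there are no
hard cores.

\noindent
3. We prove the theorem as it is stated in \cite{M}, for generating
functions. Large deviation principles are not discussed.

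\subsection{Notation.}

Let $S$ be a finite set and $\Omega=S^{\Z^{d+1}}$, $d\geq 0$. Sites are
written $x=(i,t)$, with $t$ the time. The letters $A,Q,\Lambda$ denote
finite non-empty sets of sites, and $\Lambda_n$ are the increasing cubes
centered at the origin. The spins outside $\Lambda$ generate the
sigma-algebra $\F_{\Lambda^c}$. Translations act by
$(\tau_x\sigma)(y)=\sigma(x+y)$. We write $\|\cdot\|$ for the supremum
norm, and $|\lambda|=\sum_\alpha|\lambda_\alpha|$ for $\lambda\in\R^m$.

A sequence of volumes $\Lambda$ is {\it van Hove} if, for each $A$,
\begin{equation}\label{vh}
\frac{|\{x\in\Lambda: x+A\not\subset\Lambda\}|}{|\Lambda|}\rightarrow 0.
\end{equation}
Boxes with all sides tending to infinity have this property, the
$\Lambda_n$ in particular.

A {\it potential} is a family of real functions $U_A$, each depending
only on the spins in $A$, with $U_{A+x}=U_A\circ\tau_x$ and
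$\sum_{A\ni0}\|U_A\|<\infty$. A probability measure $\mu$ is {\it Gibbs}
for $U$ at inverse temperature $\beta>0$ if, for every $\Lambda$ and
$\mu$-almost every $\xi$,
\begin{equation}\label{dlr}
\mu[\sigma_\Lambda\,|\,\F_{\Lambda^c}](\xi)\ \propto\
\exp\Big[-\beta\sum_{A\cap\Lambda\neq\emptyset}
U_A(\sigma_\Lambda\xi_{\Lambda^c})\Big]
\end{equation}
as a function of $\sigma_\Lambda\in S^\Lambda$.

\subsection{Main idea.}\label{idea}

Take a finite set with an involution $\pi$, and real functions
$H^0,\ldots,H^m$ on it with $H^0\circ\pi=H^0$. Put
\begin{equation}\label{hk}
H=H^0+\sum_{\alpha=1}^m E^\alpha H^\alpha,\qquad
K^\alpha=\tfrac12(H^\alpha\circ\pi-H^\alpha),
\end{equation}
and $Z(\lambda)=\sum_\sigma e^{-H(\sigma)-\lambda\cdot K(\sigma)}$. Then
$K\circ\pi=-K$ and $H\circ\pi=H+2E\cdot K$. Replacing $\sigma$ by
$\pi\sigma$ in the sum therefore gives
\begin{equation}\label{fin}
Z(\lambda)=Z(2E-\lambda).
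\end{equation}

For a system of independent copies of one block, the generating function
per block is $-\ln[Z(\lambda)/Z(0)]$, and (\ref{fin}) is already the
fluctuation theorem. A Gibbs state differs from such a system only
through the interactions that cross the surfaces of the blocks.

\subsection{Plan.}

Section 2 turns the last remark into a proof. Section 3 deduces the
theorem for probabilistic cellular automata (PCA).

\section{The theorem for Gibbs states.}

\subsection{Potentials and currents.}

Let $\pi_n$ be involutions of $S^{\Lambda_n}$ which are compatible:
$(\pi_{n'}\sigma)(x)=(\pi_n\sigma)(x)$ for $x\in\Lambda_n$ and
$n'\geq n$. They define an involution $\pi$ of $\Omega$. Given
potentials $U^0,\ldots,U^m$ and fields $E\in\R^m$, set
\[
U=U^0+\sum_{\alpha=1}^m E^\alpha U^\alpha,\qquad
H^\alpha_\Lambda=\sum_{A\subset\Lambda}U^\alpha_A .
\]
The currents $J_x=(J^1_x,\ldots,J^m_x)$ are the bounded functions
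\begin{equation}\label{cur}
J^\alpha_x=\sum_{A\ni x}\frac1{2|A|}(U^\alpha_A\circ\pi-U^\alpha_A),
\end{equation}
and we write $J_\Lambda=\sum_{x\in\Lambda}J_0\circ\tau_x$. We assume that
\begin{equation}\label{hyp}
H^0_Q\circ\pi=H^0_Q,\qquad \sum_{x\in Q}J_x=J_Q
\end{equation}
for each of the cubes $Q=\Lambda_n$.

This contains the setting of Section 2.1 in \cite{M}. The currents there
are those of (\ref{cur}), and the two identities in (\ref{hyp}) are taken
term by term: $U^0_A\circ\pi=U^0_A$ and $J_x=J_0\circ\tau_x$. We use the
summed form because, for time reversal, it is in general the only one
available.

\begin{example}\label{ex}
{\rm Let $(\pi\sigma)(x)=\iota(\sigma(rx))$, where $\iota$ is an
involution of $S$ and $r$ is either the identity or the reflection
$r(i,t)=(i,-t)$. This covers both examples of \cite{M}, spin flip and
time reversal. We have $\tau_x\circ\pi=\pi\circ\tau_{rx}$. With
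$\Phi^\alpha=\sum_{A\ni0}U^\alpha_A/|A|$, it follows that
\[
2J^\alpha_x=\Phi^\alpha\circ\pi\circ\tau_{rx}-\Phi^\alpha\circ\tau_x,\qquad
2J^\alpha_0\circ\tau_x=\Phi^\alpha\circ\pi\circ\tau_{x}-\Phi^\alpha\circ\tau_x .
\]
So the second identity in (\ref{hyp}) holds whenever $rQ=Q$. For such $Q$
the first holds too if $U^0$ is symmetric, meaning that
$U^0_{rA}\circ\pi=U^0_A$ for all $A$.}
\end{example}

\subsection{Statement and proof.}

\begin{thm}\label{main}
Assume (\ref{hyp}), and let $\mu$ be a Gibbs measure for $U$ at inverse
temperature $\beta$. For every $\lambda\in\R^m$ the limit
\begin{equation}\label{lim}
p(\lambda,E)=-\lim_n\frac1{|\Lambda_n|}
\ln\mu\Big[\exp\Big(-\beta\sum_{x\in\Lambda_n}\lambda\cdot J_x\Big)\Big]
\end{equation}
exists and is finite, and
\begin{equation}\label{sym}
p(\lambda,E)=p(2E-\lambda,E).
\end{equation}
Moreover, $p(\lambda,E)$ does not depend on the choice of $\mu$, and it is
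the limit of
$p_\Lambda(\lambda)=-|\Lambda|^{-1}\ln\mu[e^{-\beta\lambda\cdot J_\Lambda}]$
along every van Hove sequence.
\end{thm}

\noindent
{\bf Proof:} By (\ref{hyp}), the limit in (\ref{lim}) is that of
$p_{\Lambda_n}(\lambda)$, so it suffices to study $p_\Lambda$. Absorbing
$\beta$ in the potentials, we take $\beta=1$.

{\it One block.} Fix $Q=\Lambda_k$. Apply Section \ref{idea} to the set
$S^Q$ and the functions $H^\alpha=H^\alpha_Q$. This defines $H$, $K$ and
$Z$, and by (\ref{fin}) the function
\[
q_k(\lambda)=-\frac1{|Q|}\ln\frac{Z(\lambda)}{Z(0)}
\]
is invariant under $\lambda\mapsto2E-\lambda$.

Let $u_A=\max_{0\leq\alpha\leq m}\|U^\alpha_A\|$, and let $b$ be the sum
of the $u_A$ over all $A$ that meet both $Q$ and $Q^c$. By (\ref{vh}) and
dominated convergence,
\[
\varepsilon_k:=\frac b{|Q|}\leq\sum_{A\ni0}u_A\,
\frac{|\{x\in Q:x+A\not\subset Q\}|}{|Q|}\longrightarrow0
\qquad(k\rightarrow\infty).
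\]
We discard these boundary terms from the current and from the energy. By
(\ref{cur}) and (\ref{hyp}),
$J^\alpha_Q=\sum_A\frac{|A\cap Q|}{2|A|}(U^\alpha_A\circ\pi-U^\alpha_A)$.
The terms with $A\subset Q$ add up to $K^\alpha$, so
\begin{equation}\label{a}
\|J^\alpha_Q-K^\alpha\|\leq b.
\end{equation}
For $\Lambda=Q+y$, the energy in (\ref{dlr}) differs from $H\circ\tau_y$
by at most $(1+|E|)b$. The function $f_y=e^{-\lambda\cdot K\circ\tau_y}$
depends only on the spins in $Q+y$. Its conditional expectation is thus a
ratio of two sums, which equal $Z(\lambda)$ and $Z(0)$ up to factors
between $e^{-(1+|E|)b}$ and $e^{(1+|E|)b}$. Hence, almost surely,
\begin{equation}\label{b}
\big|\ln\mu[f_y\,|\,\F_{(Q+y)^c}]+|Q|\,q_k(\lambda)\big|\leq2(1+|E|)b.
\end{equation}

{\it Many blocks.} Tile the lattice with translates of $Q$. Let
$Q+y_1,\ldots,Q+y_M$ be the tiles contained in $\Lambda$, and let $\rho$
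be the fraction of $\Lambda$ that they leave uncovered. By (\ref{a}),
\[
\Big\|\lambda\cdot J_\Lambda-\sum_{j=1}^M\lambda\cdot K\circ\tau_{y_j}\Big\|
\leq M|\lambda|b+\rho|\Lambda|\,\|\lambda\cdot J_0\|.
\]
The tiles are disjoint, so we can integrate out the positive factors
$f_{y_j}$ one at a time, conditioning on the exterior of their tile. By
(\ref{b}),
\[
\big|\ln\mu[f_{y_1}\cdots f_{y_M}]+M|Q|\,q_k(\lambda)\big|\leq2M(1+|E|)b.
\]
Since $M|Q|=(1-\rho)|\Lambda|$, the last two bounds give
\begin{equation}\label{key}
|p_\Lambda(\lambda)-(1-\rho)q_k(\lambda)|\leq
C\varepsilon_k+\rho\,\|\lambda\cdot J_0\|,\qquad C=2+2|E|+|\lambda|.
\end{equation}

An uncovered site $x$ has $x+(Q-Q)\not\subset\Lambda$, so
$\rho\rightarrow0$ along a van Hove sequence. The upper and lower limits
of $p_\Lambda(\lambda)$ therefore both lie within $C\varepsilon_k$ of
$q_k(\lambda)$, for every $k$. As $\varepsilon_k\rightarrow0$, they
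coincide and equal $\lim_kq_k(\lambda)$. This limit is finite, it
involves neither $\mu$ nor the sequence, and it inherits the symmetry of
the $q_k$. \Cox

\medskip
\noindent
{\bf Remark 1:} Translation invariance of $\mu$, which is assumed in
\cite{M}, was not needed. Neither was a symmetric reference state or
uniqueness of the Gibbs measure. Fields $E^\alpha=0$ require no separate
treatment.

\noindent
{\bf Remark 2:} For $\beta=1$ the proof shows that
$|p(\lambda,E)-q_k(\lambda)|\leq C\varepsilon_k$. Thus $p$ is
approximated by a finite sum with an explicit error, which is $O(1/k)$
for finite-range potentials.

\noindent
{\bf Remark 3:} In deriving (\ref{key}) the block may be any box $Q$ such
that $\pi$ acts on $S^Q$ and (\ref{hyp}) holds. Choosing $\Lambda=Q$, so
that $\rho=0$, we get a local form of the theorem (again for $\beta=1$):
\begin{equation}\label{loc}
|Q|\,|p_Q(\lambda)-p_Q(2E-\lambda)|
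\leq(4+4|E|+|\lambda|+|2E-\lambda|)\,b.
\end{equation}

\section{The theorem for PCA.}

Consider a PCA on $\Z^d$ in which all sites are updated independently,
with translation-invariant nearest-neighbor probabilities
$w_i(a|\,\cdot\,)>0$, $a\in S$. Let $\mu$ be the law on $\Omega$ of the
process in a translation-invariant stationary state. The function
\[
g(\sigma)=-\ln w_0(\sigma(0,0)|\sigma(\cdot,-1))
\]
depends on the spins in
$B=\{(0,0)\}\cup\{(j,-1):\max_l|j_l|\leq1\}$. Like \cite{M}, we use the
following fact from \cite{GKLM,LMS}: $\mu$ is Gibbs at $\beta=1$ for the
potential with $U_{B+x}=g\circ\tau_x$ and all other terms zero.

The local entropy production is
\[
I_{i,t}(\sigma)=\ln w_i(\sigma(i,t)|\sigma(\cdot,t-1))
-\ln w_i(\sigma(i,t-1)|\sigma(\cdot,t)).
\]
With $\Lambda_{L,N}=\{(i,t):\max_l|i_l|\leq L,\ |t|\leq N\}$, put
\[
e_{L,N}(\lambda)=-\frac1N\ln\mu\Big[\exp\Big(-\lambda
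\sum_{x\in\Lambda_{L-1,N-1}}I_x\Big)\Big].
\]
The next statement is Theorem 3.1 of \cite{M}.

\begin{thm}
Let $\lambda\in\R$. If $L=L(N)\leq N$ tends to infinity with $N$, then
$e(\lambda)=\lim_N Ne_{L,N}(\lambda)/|\Lambda_{L,N}|$ exists and
$e(\lambda)=e(1-\lambda)$. Moreover, for all $1\leq L\leq N$,
\[
|e_{L,N}(\lambda)-e_{L,N}(1-\lambda)|\leq cL^{d-1},
\]
with $c$ depending only on $\lambda$, $d$ and the transition
probabilities.
\end{thm}

\noindent
{\bf Proof:} Take $m=1$, $U^0=0$, $U^1=U$ and $E=1$. Let $\pi$ be time
reversal, that is, Example \ref{ex} with $\iota$ the identity and $r$ the
reflection. Then $I_x=I_0\circ\tau_x$, and
\[
I_0=g\circ\pi\circ\tau_{(0,-1)}-g,\qquad
2J_0=\frac1{|B|}\sum_{z\in B}(g\circ\pi\circ\tau_{-rz}-g\circ\tau_{-z}).
\]
Summed over the translations in $Q=\Lambda_{L-1,N-1}$, these differ only
by terms at the surface of $Q$:
\[
\Big\|\sum_{x\in Q}I_x-2J_Q\Big\|=O(NL^{d-1}),\qquad 1\leq L\leq N.
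\]
Hence $Ne_{L,N}(\lambda)=|Q|\,p_Q(2\lambda)+O(NL^{d-1})$. When
$L\rightarrow\infty$ the boxes $Q$ are van Hove and
$|Q|/|\Lambda_{L,N}|\rightarrow1$. Theorem \ref{main} then gives
$e(\lambda)=p(2\lambda,1)=p(2-2\lambda,1)=e(1-\lambda)$. Finally,
$rQ=Q$ and $b=O(NL^{d-1})$, so the last claim follows from (\ref{loc}).
\Cox

\section{Concluding remark.}

The measure $\mu$ entered the proof of Theorem \ref{main} only through
(\ref{b}), which says that a block forgets its surroundings up to a
surface term. The involution was never applied to $\mu$. This is why the
argument is indifferent to phase coexistence, and why the large volumes
need not be symmetric.

\end{document}
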